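\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ot}{\otimes}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\adR}{\mathrm{ad}_{\mathrm R}}
\DeclareMathOperator{\End}{End}
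\DeclareMathOperator{\Hom}{Hom}

\title{Invariant Differential Operators on Quantum Groups\\
via Harish-Chandra Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a simply connected simple group of rank $r$, suppose that $q$ is not a root of unity, and let $V$ be a finite dimensional comodule of $\mathcal O(G_q)$. The invariant differential operators on $\mathcal O(G_q)\ot V$ are determined. They form an explicit algebra of matrices of Laurent polynomials. For simple $V$ the centre of this algebra is generated by $2r$ Casimir operators and the square $M$ of the braiding. In contrast to the undeformed case, the Casimir operators alone generate it only if $G$ is of type $A$ or $V$ is trivial. All commutative cases are listed and presented by generators and relations. The smallest non-trivial one is Heckenberger's theorem on the spinor module of $\SL_q(2)$.
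\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The covariant differential calculi of S.\,L.~Woronowicz \cite{Wo} provide a quantum group with vector fields, and hence with differential operators. As on a Lie group, the operators of geometric interest, such as Laplacians and Dirac operators, commute with both left and right translations. In his work on spin geometry I.~Heckenberger \cite[Section 7]{He} determined all such operators for $\SL_q(2)$, its $4D_\pm$-calculi and the half spinor module. They form a commutative algebra with two generators and one relation.

The undeformed counterpart is the algebra $(U(\g)\ot\End V)^{\g}$ of B.~Kostant \cite{Ko} and A.\,A.~Kirillov \cite{Ki}. It is commutative exactly when $V$ has no multiple weights \cite{Ro}. Its graded version was studied in this case by D.~Panyushev \cite{Pa} and T.~Hausel \cite{Ha1}. Following G.~Mui\'c and G.~Savin \cite{MS}, Hausel \cite{Ha2} recently showed that in all types its centre is generated by the Casimir operators and their coproducts. For quantum groups, M.~Balagovi\'c \cite{Ba} described the invariant vector valued functions by a restriction theorem modelled on \cite{KNV}. This determines the operators as a vector space. In type $A$, S.~Cautis and J.~Kamnitzer \cite{CK} gave a diagrammatic description for tensor products of fundamental representations.

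In this paper Heckenberger's theorem is extended to every simple simply connected group $G$, every finite dimensional comodule $V$ and every $q$ which is not a root of unity. The bicovariant calculi of \cite{HS,BS} are all reduced to one algebra $\cD(V)$. We identify $\cD(V)$ with an algebra of matrices of Laurent polynomials, cut out by one explicit condition for each simple root (Theorem \ref{t-image}). This is a $q$-analogue of a theorem of D.\,P.~Zhelobenko \cite{Zh}.

Our main result (Theorem \ref{t-centre}) concerns the centre of $\cD(V)$. It is generated by the Casimir operators $C_1,\dots,C_r$, their coproducts $C'_1,\dots,C'_r$ and one further operator $M$, and the ideal of relations is the vanishing ideal of an explicit variety. For $\SL_q(2)$ the Dirac operator is built from $M$ and $M^{-1}$. For non-trivial $V$ the generator $M$ is superfluous if and only if $G$ is of type $A$. Thus the literal $q$-analogue of Hausel's theorem is false in every other type. Finally we give a presentation of $\cD(V)$ whenever it is commutative (Theorem \ref{t-comm}). For non-trivial $V$ it has $r+1$ generators and one relation, except for the symmetric powers in type $A$, where we use $2r$ generators and $r$ relations. When $\cD(V)$ is not commutative, we do not obtain a presentation of the whole algebra by generators and relations.

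Section \ref{s-ido} contains the definitions and the reduction to $\cD(V)$. The symbol map is introduced in Section \ref{s-symbol}, and its image is found in Section \ref{s-image}. Section \ref{s-cong} is commutative algebra, which is applied to the centre in Section \ref{s-centre}. Section \ref{s-comm} treats the commutative cases and returns to $\SL_q(2)$. The known facts (A1)--(A4) on quantized enveloping algebras are stated in the appendix.

The following notation is used throughout. The group $G$ has rank $r$, centre $Z(G)$, maximal torus $T$, roots $\Phi$, simple roots $\alpha_i$, fundamental weights $\omega_i$ and Weyl group $W$. We write $Q$, $P$, $P_+$ for the root lattice, the weight lattice and the dominant weights, and $\rho=\sum\omega_i$. Short roots have $(\alpha,\alpha)=2$. We fix a logarithm of $q$, so that $q^x$ is defined for $x\in\Q$. Let $\cP=\C[P]=\C[T]$, with basis $e^\kappa$. For $\nu\in P_\Q$ the point $q^\nu\in T$ is given by $e^\kappa(q^\nu)=q^{(\kappa,\nu)}$. The simple module of $U=U_q(\g)$ of highest weight $\gamma$ is $L_\gamma$, and $\chi_i\in\cP^W$ is the character of $L_{\omega_i}$.

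\section{Invariant differential operators}\label{s-ido}

Let $\cA=\mathcal O(G_q)$, so that $U\subset\cA^\circ$. Let $V\neq0$ be a finite dimensional right $\cA$-comodule, that is, a $U$-module of type 1. The algebra $\cA^\circ\ot\End V$ acts faithfully on $\cA\ot V$ by
\[(x\ot\phi)(a\ot v)=a_{(1)}x(a_{(2)})\ot\phi v .\]
Let $\Gamma$ be a left-covariant first order differential calculus, and let $\langle\cX\rangle$ be the unital algebra generated by its quantum tangent space $\cX$. As in \cite{He}, the elements of $\langle\cX\rangle\ot\End V$ are the left-invariant differential operators. Those which commute with the tensor product right coaction on $\cA\ot V$ are called \emph{invariant}. They form an algebra $\cD_\Gamma(V)$. The right coaction corresponds to the action of $U$ through the homomorphism $\delta:U\to U\ot\End V$ given by the coproduct. Hence $\cD_\Gamma(V)$ is the commutant of $\delta(U)$ in $\langle\cX\rangle\ot\End V$.

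Let $\cF=\bigoplus_{\gamma\in P_+}\cF_\gamma$ be the locally finite part of $U$, see (A2). We write $\cD(V)$ for the commutant of $\delta(U)$ in $\cF\ot\End V$, and $\cZ(V)$ for the centre of $\cD(V)$. The commutant is the space of invariants for the action $b\mapsto\delta(S(u_{(1)}))\,b\,\delta(u_{(2)})$, which preserves each $\cF_\gamma\ot\End V$. Therefore
\[\cD(V)=\bigoplus_{\gamma\in P_+}\cD_\gamma,\qquad \cD_\gamma=\cD(V)\cap(\cF_\gamma\ot\End V).\]
The spaces $\cD(V)^c=\bigoplus_{\gamma\in c}\cD_\gamma$, $c\in P/Q$, form an algebra grading. By (A3), $\cD(V)$ is a free module over the centre $Z=\C[C_1,\dots,C_r]$ of $U$.

All weights of $\cF$ lie in $Q$, so $\cD(V)$ is a product over the cosets of $Q$ in which $V$ has weights. \textbf{From now on we assume that the set $\Lambda$ of weights of $V$ lies in one coset of $Q$.}

Let $\Sigma$ be a finite set of pairs $(\zeta,\gamma)\in Z(G)\times P_+$ in which some $\gamma$ is nonzero. The functionals $x-x(1)\varepsilon$, $x\in\sum_\Sigma\zeta\cF_\gamma$, form the tangent space of a bicovariant calculus $\Gamma_\Sigma$. For generic $q$ these are all finite dimensional bicovariant calculi, apart from those given by $Z(G)$ alone \cite{HS,BS}. Let $N_\Sigma$ be the subgroup of $Z(G)\times P/Q$ generated by the image of $\Sigma$.

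\begin{prop}\label{p-calculi}
For $\Gamma=\Gamma_\Sigma$ we have $\cD_\Gamma(V)=\bigoplus_{(\zeta,c)\in N_\Sigma}\zeta\,\cD(V)^c$. The centre of this algebra is $\bigoplus_{(\zeta,c)\in N_\Sigma}\zeta\,\cZ(V)^c$, and it is commutative if and only if $\cD(V)$ is. If $N_\Sigma\to P/Q$ is bijective, then $\cD_\Gamma(V)\cong\cD(V)$.
\end{prop}

\begin{proof}
By (A1) the spaces $\zeta\cF_\gamma$ are linearly independent. By (A2) the algebra $\langle\cX\rangle$ is a sum of some of them. The classes of the pairs which occur form a submonoid of a finite group, namely $N_\Sigma$. A pair $(1,\gamma)$ with $0\ne\gamma\in Q$ occurs. Then all such pairs occur, because the tensor powers of a faithful module of the adjoint group contain all its simple modules. If $\gamma'\in\gamma+Q$ and $L_{\gamma''}\subset L_\gamma^*\ot L_{\gamma'}$, then $\gamma''\in Q$ and $L_{\gamma'}\subset L_\gamma\ot L_{\gamma''}$. Hence all pairs with class in $N_\Sigma$ occur. As the $\zeta$ are central, the first and last assertions follow.

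Every homogeneous element of $\cD(V)$ can be multiplied into $\cD(V)^0$ by a nonzero element of $Z$, and $\cD(V)$ has no $Z$-torsion. So an element which commutes with $\cD(V)^0$ is central, and $\cD(V)$ is commutative if $\cD(V)^0$ is. This gives the remaining assertions.
\end{proof}

The last condition holds for the $N^2$-dimensional calculi on $\SL_q(N)$, in particular for $4D_\pm$. For the \emph{fundamental calculus}, given by all pairs $(1,\omega_i)$, we have $\cD_\Gamma(V)=\cD(V)$. Here the operators $C_i$ and $C_i':=\delta(C_i)$ are of first order, since $\cF_{\omega_i}$ is a right coideal. Let $M\in\cD(V)$ be the operator which is given by (A4) on each simple summand of $V$.

\section{The symbol map}\label{s-symbol}

We use a $q$-analogue of the generalized Harish-Chandra homomorphism of \cite{Le}. Put $B=U\ot\End V$ and $B^0=U^0\ot\End V$, and write $u$ for $u\ot1$. We have $\delta(F_j)=F_j\ot K_j^{-1}+1\ot F_j$. Induction on the degree in $U^-$ therefore shows that the multiplication
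\begin{equation}\label{e-triang}
\delta(U^-)\ot B^0\ot U^+\longrightarrow B
\end{equation}
is bijective. The \emph{symbol map} $\sigma:B\to B^0$ is the projection along $\sum_j\delta(F_j)B+\sum_jBE_j$. We identify $U^0$ with $\C[\frac12P]\supset\cP$ by $K_\lambda=q^{-(\lambda,\rho)}e^{\lambda/2}$. For $\nu\in P$ let $f[\nu]$ be the value of $f$ at the character $K_\lambda\mapsto q^{(\lambda,\nu)}$. Thus $f[\nu]=f(q^{2(\nu+\rho)})$ for $f\in\cP$.

Let $Y$ be a module generated by a highest weight vector $y$, on which $U^0$ acts by a character $\theta$. The map $v\mapsto y\ot v$ is a surjection of $V$ onto the space of \emph{coinvariants} $(Y\ot V)/\sum_jF_j(Y\ot V)$. It is bijective if $Y$ is a Verma module. An element $d\in B$ which commutes with $\delta(U)$ acts on the coinvariants, and by the definition of $\sigma$ it acts by $\theta(\sigma(d))$.

Call $\nu\in P_+$ \emph{large} if $(\nu,\alpha_i^\vee)\ge\dim V$ for all $i$. Let $\End_TV$ be the algebra of weight preserving endomorphisms of $V$. For $\chi\in\cP^W$ and $\mu\in P$ define elements of $\cP$ by
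\begin{equation}\label{e-families}
\chi'_\mu(t)=\chi(tq^{2\mu}),\qquad m_\mu=q^{(\mu,\mu)}e^\mu .
\end{equation}

\begin{lemma}\label{l-symbol}
{\rm(i)} The symbol map is an injective algebra homomorphism $\cD(V)\to\cP\ot\End_TV$. All exponents occurring in $\sigma(\cD_\gamma)$ are weights of $L_\gamma$.\\
{\rm(ii)} For large $\nu$ the map $d\mapsto\sigma(d)[\nu]$ is onto $\End_TV$.\\
{\rm(iii)} The symbols of $C_i$, $C_i'$ and $M$ act on the weight space $V_\mu$ by the scalars $\chi_i$, $(\chi_i)'_\mu$ and $m_\mu$, respectively.
\end{lemma}

\begin{proof}
The action on the coinvariants of Verma modules shows that $\sigma$ is multiplicative on $\cD(V)$ and that symbols preserve weights. For $u\in U^-$ we have $F_juK_\lambda\ot\phi\equiv-uK_\lambda\ot F_jK_j\phi$ modulo $\delta(F_j)B$. So the statement on exponents follows from (A4).

For large $\nu$ we have $L_\nu\ot V\cong\bigoplus_\mu L_{\nu+\mu}^{\,\dim V_\mu}$. Hence the coinvariants of $L_\nu\ot V$ have dimension $\dim V$, and they are identified with $V$. This gives an isomorphism $\End_U(L_\nu\ot V)\cong\End_TV$ under which $d$ corresponds to $\sigma(d)[\nu]$. Injectivity now follows from (A1), and (iii) follows from (A3) and (A4).

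The elements $K_{2\gamma}\in\cF$ separate weights. Moreover $\adR(F_j)K_{2\rho}$ and $\adR(E_j)K_{2\rho}$ are nonzero multiples of $F_jK_{2\rho}$ and $K_j^{-1}E_jK_{2\rho}$. Thus $\cF$ and $U$ have the same image in $\End L_\nu$, and $\cF\ot\End V\to\End(L_\nu\ot V)$ is surjective. By complete reducibility it is surjective on invariants, which is (ii).
\end{proof}

Since the large weights give a dense subset of $T$, we obtain the analogue of the criterion in \cite{Ki,Ro}.

\begin{cor}\label{c-central}
An element of $\cD(V)$ is central if and only if its symbol is a scalar on every weight space. In particular $C_i$, $C'_i$ and $M$ are central. The algebra $\cD(V)$ is commutative if and only if $\dim V_\mu\le1$ for all $\mu$.
\end{cor}

\section{The image of the symbol map}\label{s-image}

Fix $i$, and write $\alpha=\alpha_i$ and $s=s_i$. Let $U_i$ be the algebra generated by $E_i$, $F_i$ and $U^0$. Decompose $V=\bigoplus_aV^a$ into simple $U_i$-modules. The weights of $V^a$ form an $s$-stable $\alpha$-string $\Lambda^a$. Choose weight bases $v^a_\mu$ with $E_iv^a_\mu=v^a_{\mu+\alpha}$, where $v_\mu^a=0$ if $\mu$ lies above the string. For $f\in\cP\ot\End_TV$ write $fv^b_\mu=\sum_af^{ab}_\mu v^a_\mu$.

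Two strings which meet are nested. For such a pair let $\Lambda^{ab}$ consist of the weights of $\Lambda^a$ above $\Lambda^b$ and the weights of $\Lambda^b$ below $\Lambda^a$. It has $k_{ab}=\frac12|\dim V^a-\dim V^b|$ elements. Put
\[c_\mu=q^{(\alpha,\mu)}e^{\alpha/2}+q^{-(\alpha,\mu)}e^{-\alpha/2},\qquad
\Pi^{ab}_\mu=\prod_{\kappa\in\Lambda^{ab}}(c_\mu-c_\kappa).\]
Then $s(c_\mu)=c_{s\mu}$. For distinct weights with $\mu-\mu'\in\Z\alpha$, the difference $c_\mu-c_{\mu'}$ is a unit multiple of
\begin{equation}\label{e-ell}
\ell_{\mu\mu'}=q^{(\alpha,\mu+\mu')}e^\alpha-1 .
\end{equation}
For fixed $\mu$ and different $\mu'$ these elements are comaximal. The \emph{degree} of an element of $\C[e^{\pm\alpha/2}]$ is the largest $|j|$ such that $e^{j\alpha/2}$ occurs in it.

\begin{lemma}\label{l-newton}
Let $g_\mu\in\C[e^{\pm\alpha/2}]$ be a family of elements of degree at most $n$, indexed by an $s$-stable $\alpha$-string. The following are equivalent.\\
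{\rm(a)} $s(g_\mu)=g_{s\mu}$ and $g_\mu\equiv g_{\mu'}$ modulo $c_\mu-c_{\mu'}$ for all $\mu,\mu'$.\\
{\rm(b)} $g_\mu=p(c_0,c_\mu)$ for some complex polynomial $p$ in two variables.\\
{\rm(c)} The same holds with $\deg p\le n$.
\end{lemma}

\begin{proof}
Only (a)$\Rightarrow$(c) needs proof. We interpolate from the middle of the string. Suppose that $g$ vanishes on an $s$-stable substring $\Lambda'$ with $j\ge0$ elements, and let $\mu$, $s\mu$ be the next weights. There is a polynomial $p_1$ of degree $j$ with $p_1(c_0,Y)=\prod_{\kappa\in\Lambda'}(Y-c_\kappa)$. The element $p_1(c_0,c_\mu)$ contains both $e^{\pm j\alpha/2}$. By (a) we get $g_\mu=h\,p_1(c_0,c_\mu)$ with $\deg h\le n-j$.

If $\mu=s\mu$, then $h$ is $s$-invariant, hence a polynomial in $c_0$. Otherwise $e^{\pm\alpha/2}$ are linear combinations of $c_0$ and $c_\mu$. In both cases $h=p_2(c_0,c_\mu)$ with $\deg p_2\le n-j$. After subtracting the family given by $p_1p_2$, the family $g$ vanishes on $\Lambda'$ and at $\mu$. By symmetry it vanishes at $s\mu$ too.
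\end{proof}

Let $\cP_i$ be the span of the $e^\kappa$ with $\kappa\in\frac12P$ and $(\kappa,\alpha)=0$. Then $\cP\subset\cP_i\ot\C[e^{\pm\alpha/2}]$.

\begin{prop}\label{p-necessary}
Let $f\in\sigma(\cD(V))$. For every pair of strings which meet there is a polynomial $p\in\cP_i[X,Y]$ such that
\begin{equation}\label{e-cond}
f^{ab}_\mu=p(c_0,c_\mu)\,\Pi^{ab}_\mu\qquad\text{for all }\mu\in\Lambda^a\cap\Lambda^b .
\end{equation}
\end{prop}

\begin{proof}
1. \emph{Reduction to $U_i$.} Let $J^-\subset U^-$ and $J^+\subset U^+$ be the ideals generated by the $F_j$ and the $E_j$ with $j\ne i$. By (\ref{e-triang}), $B$ is the direct sum of $U_i\ot\End V$ and $\delta(J^-)B+BJ^+$. Both summands are $\delta(U_i)$-bimodules, because $U_iJ^-\subset J^-U$ and $J^+U_i\subset UJ^+$. The second summand is killed by $\sigma$. Hence the block $f^{ab}$ is the symbol of an element $d\in U_i\ot\Hom(V^b,V^a)$ which commutes with $\delta(U_i)$. In steps 2 and 4, $d$ is any such element. We write $f_\mu$ for the entries of its symbol, with $f_\mu=0$ outside $\Lambda^a\cap\Lambda^b$.

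2. \emph{Congruences.} Let $\mu'\in\Lambda^b$ and $\mu=\mu'+n\alpha\in\Lambda^a$ with $n>0$. Let $Y$ be a Verma module of $U_i$ whose highest weight $\theta$ is a zero of $\ell_{\mu\mu'}$. Put $q_i=q^{(\alpha,\alpha)/2}$. Then $K_i$ acts on $y\ot v^b_{\mu'}$ by $\pm q_i^{-n-1}$. On vectors of $K_i$-eigenvalue $\pm q_i^{1-n}$ we have $E_i^nF_i=F_iE_i^n$. Hence $E_i^n$ induces a map from the coinvariants of $Y\ot V$ belonging to $\mu'$ to those belonging to $\mu$. This map commutes with $d$, and $E_i^n(y\ot v)=\theta(K_i)^ny\ot E_i^nv$. It follows that $\theta(f_\mu)=\theta(f_{\mu'})$. Since $\ell_{\mu\mu'}$ is squarefree, $f_\mu\equiv f_{\mu'}$ modulo $c_\mu-c_{\mu'}$.

Taking one of the two weights in $\Lambda^{ab}$, we see that $f_\mu=g_\mu\Pi^{ab}_\mu$ for $\mu\in\Lambda^a\cap\Lambda^b$. For two weights of $\Lambda^a\cap\Lambda^b$, the elements $\Pi^{ab}_\mu$ and $\Pi^{ab}_{\mu'}$ are equal and invertible modulo $c_\mu-c_{\mu'}$. So the $g_\mu$ satisfy the congruences of Lemma \ref{l-newton}(a).

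3. \emph{An operator of lowest order.} Let $k=k_{ab}$, and let $U'\cong U_{q_i}(\mathfrak{sl}_2)$ be generated by $E_i,F_i,K_i^{\pm1}$. Both $\adR(U')K_i^k$ and $\Hom(V^b,V^a)$ contain the simple module of dimension $2k+1$. Hence their tensor product contains an element $d_0\ne0$ which commutes with $\delta(U')$. Its weight lies in $\Z\alpha$ and is therefore zero, so $d_0$ commutes with $\delta(U_i)$. By Lemma \ref{l-symbol}(i) for $\mathfrak{sl}_2$, its symbol is nonzero and has entries of degree at most $k$. As $\Pi_\mu^{ab}$ contains both $e^{\pm k\alpha/2}$, the $g_\mu$ belonging to $d_0$ are constants. They are all equal by step 2. We normalize $d_0$ so that its symbol has the entries $\Pi^{ab}_\mu$.

4. \emph{Symmetry.} Let $\nu\in P$ with $(\nu,\alpha^\vee)\gg0$, and put $s\cdot\nu=s(\nu+\rho)-\rho$. The Verma module $Y(\nu)$ of $U_i$ contains $Y(s\cdot\nu)$. The decompositions
\[Y(\nu)\ot V^b=\bigoplus_{\mu\in\Lambda^b}Y(\nu+\mu),\qquad
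Y(s\cdot\nu)\ot V^b=\bigoplus_{\mu\in\Lambda^b}Y(s\cdot\nu+s\mu)\]
are the eigenspace decompositions of the Casimir element of $U'$, and likewise for $V^a$. Hence $Y(s\cdot\nu+s\mu)\subset Y(\nu+\mu)$. Let $\mu\in\Lambda^a\cap\Lambda^b$. Endomorphisms of Verma modules are scalars and $\Pi^{ab}_\mu[\nu]\neq0$, so $d=g_\mu[\nu]\,d_0$ on $Y(\nu+\mu)$. Restrict this to $Y(s\cdot\nu+s\mu)$ and pass to the coinvariants of $Y(s\cdot\nu)\ot V$. Since $\Pi^{ab}_{s\mu}[s\cdot\nu]\ne0$, we obtain $g_{s\mu}[s\cdot\nu]=g_\mu[\nu]$. By density $s(g_\mu)=g_{s\mu}$.

For the given $f$ the $g_\mu$ lie in $\cP_i\ot\C[e^{\pm\alpha/2}]$. Apply Lemma \ref{l-newton} to their components with respect to the monomial basis of $\cP_i$.
\end{proof}

\begin{thm}\label{t-image}
The symbol map is an algebra isomorphism of $\cD(V)$ onto the set $\cE$ of all $f\in\cP\ot\End_TV$ which have the form {\rm(\ref{e-cond})} for every simple root $\alpha_i$ and every pair of $\alpha_i$-strings which meet.
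\end{thm}

\begin{proof}
We know that $\sigma$ embeds $\cD(V)$ into $\cE$, which is a module over $\sigma(Z)=\cP^W$. We compare the growth of the two modules. Write $f=\sum_\gamma e^\gamma f^{(\gamma)}$. Let $\cE_N$ be the space of all $f\in\cE$ whose exponents satisfy $|\gamma|\le N$.

Let $f\in\cE_N$ and $|\gamma|=N$, and fix $i$. Put $n=|(\gamma,\alpha^\vee)|$ and $\gamma'=\gamma-\frac12(\gamma,\alpha^\vee)\alpha$. The exponents of $f$ on the line $\gamma+\R\alpha$ have the form $\gamma'+j\alpha/2$ with $|j|\le n$. By Lemma \ref{l-newton}, the corresponding part of $f^{ab}_\mu$ is $e^{\gamma'}p(c_0,c_\mu)\Pi^{ab}_\mu$, where $p$ is a complex polynomial of degree at most $n-k_{ab}$. Let $\bar p$ be its homogeneous part of that degree. The coefficient of $e^{\gamma'\pm n\alpha/2}$ in $f_\mu^{ab}$ is
\[\bar p\bigl(1,q^{\pm(\alpha,\mu)}\bigr)\prod_{\kappa\in\Lambda^{ab}}\bigl(q^{\pm(\alpha,\mu)}-q^{\pm(\alpha,\kappa)}\bigr),\]
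and the product is nonzero. This has two consequences. First, $f^{(\gamma)}=0$ if and only if $f^{(s_i\gamma)}=0$. Secondly, $f^{(\gamma)}$ lies in a subspace which does not depend on $f$ and has dimension at most
\[n_i(\gamma)=\sum_{a,b}\#\bigl\{j\in\Z\bigm| k_{ab}\le j<k_{ab}+|\Lambda^a\cap\Lambda^b|,\ j\le n\bigr\}.\]
Induction on the norm now gives
\begin{equation}\label{e-growth}
\dim\cE_N\le\sum_{\gamma\in P_+,\ |\gamma|\le N}\min_i n_i(\gamma).
\end{equation}

Let $X$ be the $\g$-module with the character of $\End V$, let $X_0$ be its zero weight space, and put $\gamma_i=(\gamma,\alpha_i^\vee)$ for $\gamma\in P_+$. By the Clebsch--Gordan rule, $n_i(\gamma)$ is the dimension of the kernel of $E_i^{\gamma_i+1}$ on $X_0$. By (A2), $\dim\cD_\gamma$ is the multiplicity of $L_\gamma$ in $L_\gamma\ot\End V$. The formula of \cite{PRV} states that this multiplicity is
\[\dim\{x\in X_0\mid E_i^{\gamma_i+1}x=0\text{ for all }i\}.\]
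The $i$-th condition is empty if $\gamma_i\ge\dim V$. Hence $\dim\cD_\gamma=\min_in_i(\gamma)$, unless two of the $\gamma_i$ are smaller than $\dim V$. Moreover $\sigma(\cD_\gamma)\subset\cE_{|\gamma|}$. By (\ref{e-growth}), the image of $\cE_N$ in $\cE/\sigma(\cD(V))$ has dimension $O(N^{r-2})$, and it is zero if $r=1$.

Let $f\in\cE$ and $I=\{z\in Z\mid \sigma(z)f\in\sigma(\cD(V))\}$. By the estimate, the Hilbert function of $Z/I$ is $O(N^{r-2})$. On the other hand $\cE$ is torsion free, and $\cD(V)$ is free over the polynomial ring $Z$. So $I$ is either zero or the ideal of common denominators of the coordinates of $f$ in a basis of $\sigma(\cD(V))$. In both cases $I$ is principal. The quotient by a proper principal ideal grows at least like $N^{r-1}$. Therefore $I=Z$, and $f\in\sigma(\cD(V))$.
\end{proof}

\section{Rings defined by congruences}\label{s-cong}

An element $g=(\beta,w)$ of $\widehat W=Q\rtimes W$ acts on $P_\R$ by $g\nu=w\nu+\beta$, and on $T$ by $gt=w(t)q^{-2\beta}$. Then
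\begin{equation}\label{e-action}
(gt)\,q^{2g\mu}=w(tq^{2\mu}),\qquad\text{so that}\qquad \chi'_{g\mu}=g(\chi'_\mu)\quad\text{for }\chi\in\cP^W.
\end{equation}
The reflections of $\widehat W$ are the elements $\tau=(n\alpha,s_\alpha)$, where $\alpha$ is a positive root and $n\in\Z$. Since $G$ is simply connected, $\tau$ fixes $t\in T$ if and only if $\ell_\tau=q^{n(\alpha,\alpha)}e^\alpha-1$ vanishes at $t$. The $\ell_\tau$ are squarefree and pairwise coprime. Distinct weights with $\mu-\mu'\in\Z\alpha$ are exchanged by exactly one reflection $\tau$, and $\ell_\tau$ is the element $\ell_{\mu\mu'}$ of (\ref{e-ell}). Put
\[\cG=\{f\in\cP^\Lambda\mid f_\mu\equiv f_{\tau\mu}\bmod\ell_\tau\ \text{ whenever }\mu,\tau\mu\in\Lambda\}.\]
The group $W$ acts on this ring by $(wf)_{w\mu}=w(f_\mu)$. The families $\chi'$ and $m$ of (\ref{e-families}) are $W$-invariant. They lie in $\cG$, by (\ref{e-action}) and because $m_\mu/m_{\tau\mu}$ is a power of $\ell_\tau+1$.

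Rings of this kind are familiar from equivariant $K$-theory \cite{KK,GKM}. Proposition \ref{p-generate} below is close to the theorem of M.~Kashiwara and M.~Shimozono \cite{KaS} that affine Schubert classes are polynomials in line bundles once the elements $1-q^n$ are inverted. We give a direct proof, which also shows the role of $m$.

Fix $t_0\in T$, and let $H$ be the group generated by the reflections of $\widehat W$ which fix $t_0$. It contains no non-trivial translation, so it is a finite reflection group.

\begin{lemma}\label{l-stab}
Suppose that $g\in\widehat W$ fixes $t_0$, and that $m_{g\mu}(t_0)=m_\mu(t_0)$ for some $\mu\in P$. Then $g\in H$. If $G$ is of type $A$, the second hypothesis is not needed.
\end{lemma}

\begin{proof}
The divisible group $q^\Q\cong\Q$ has a complement $D$ in $\C^\times$. Write accordingly $t_0=xq^{-2\nu}$ with $x\in\Hom(P,D)$ and $\nu\in P_\Q$. An element $g=(\beta,w)$ fixes $t_0$ if and only if $wx=x$ and $g\nu=\nu$. Let $\Phi_x=\{\alpha\in\Phi\mid e^\alpha(x)=1\}$. As $G$ is simply connected, the stabilizer of $x$ in $W$ is the Weyl group of $\Phi_x$ \cite{St1}. Hence
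\[\eta:=g\mu-\mu=(w-1)(\mu-\nu)\]
lies in $L=Q\cap\Q\Phi_x$. We have $m_\mu(t_0)=e^\mu(x)\,q^{|\mu-\nu|^2-|\nu|^2}$ and $|g\mu-\nu|=|\mu-\nu|$. So the second hypothesis says that $e^\eta(x)=1$.

We claim that the kernel of $x$ on $L$ is $\Z\Phi_x$, and that $L=\Z\Phi_x$ in type $A$. The system $\Phi\cap\Q\Phi_x$ is a parabolic subsystem, so it generates $L$. On each of its irreducible components $\Psi$ the finite order character $x$ has the form $\exp2\pi\sqrt{-1}(\,\cdot\,,v)$. Here $v$ is a vertex of an alcove, since $\Phi_x\cap\Psi$ has full rank in $\Psi$. For a suitable base of $\Psi$ we may therefore assume that $v=0$ or $v=\omega_j^\vee/n_j$, where $n_j$ is the $j$-th coefficient of the highest root of $\Psi$. In the latter case the kernel of $x$ on $\Z\Psi$ is generated by the highest root and the simple roots other than the $j$-th one. These roots lie in $\Phi_x$. If $\Psi$ is of type $A$, then $n_j=1$ and $\Psi\subset\Phi_x$. Since $\Phi$ is irreducible, at most one component $\Psi$ is not of type $A$. The claim follows.

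Thus $\eta\in\Z\Phi_x$, and $\beta=\eta+(\mu-w\mu)\in\Z\Phi_x$. So $g$ belongs to the affine Weyl group $\Z\Phi_x\rtimes W(\Phi_x)$ and fixes $\nu$. Hence it is a product of reflections of this group which fix $\nu$ \cite[Chapter 4]{Hu}. These reflections fix $t_0$.
\end{proof}

\begin{prop}\label{p-generate}
The ring $\cG$ is a free $\cP$-module of rank $|\Lambda|$. As a $\cP$-algebra it is generated by $\chi_1',\dots,\chi_r'$ and $m$. If $G$ is of type $A$, then $m$ may be omitted.
\end{prop}

\begin{proof}
Let $\cR\subset\cG$ be the subalgebra with these generators, without $m$ in type $A$. Choose a generic $\epsilon\in P_\R$, and order $P$ totally by setting $\mu'\prec\mu$ if $|\mu'-\epsilon|<|\mu-\epsilon|$. We take $\epsilon$ so small that $\mu'\prec\mu$ and $\mu\in\Lambda$ imply $|\mu'|\le|\mu|$. If $\mu\in\Lambda$ and $\tau\mu\prec\mu$, then $\tau\mu$ lies on the root string between $\mu$ and $s_\alpha\mu$, hence in $\Lambda$. Put $\pi_\mu=\prod_{\tau\mu\prec\mu}\ell_\tau$. If $f\in\cG$ vanishes at all $\mu'\prec\mu$, then $\pi_\mu$ divides $f_\mu$. So it suffices to prove, for every $\mu\in\Lambda$:
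\begin{itemize}
\item[$(*)$] some $f\in\cR$ has $f_\mu=\pi_\mu$ and $f_{\mu'}=0$ for all $\mu'\prec\mu$.
\end{itemize}
Indeed, such elements then form a basis of $\cG$. The assertion $(*)$ says that $\pi_\mu$ lies in a certain ideal of $\cP$. By flatness we may check it in the completion $\widehat\cP$ at an arbitrary point $t_0$, with $\cR$ replaced by the closed subalgebra $\widehat\cR=\widehat\cP\cR$ of $\widehat\cP^\Lambda$.

Let $O$ be the set of $\mu'\in\Lambda$ such that $f_{\mu'}(t_0)=f_\mu(t_0)$ for all $f\in\cR$. The finite $\widehat\cP$-algebra $\widehat\cR$ is a product of local rings, so it contains the characteristic function of $O$. For $\mu'\in O$ there is $w\in W$ with $w(t_0q^{2\mu})=t_0q^{2\mu'}$. The element $g=(\mu'-w\mu,w)$ of $\widehat W$ maps $\mu$ to $\mu'$ and fixes $t_0$, by (\ref{e-action}). By Lemma \ref{l-stab} it lies in $H$. Thus $O\subset H\mu$. The case $\mu'=\mu$ shows that the stabilizer of $t_0q^{2\mu}$ in $W$ corresponds to the stabilizer $H_\mu$ of $\mu$ in $H$.

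Identify $\widehat\cP$ with the completion of $A=\mathrm{Sym}(P_\C)$ by $\kappa\mapsto\log(e^\kappa/e^\kappa(t_0))$. Then $H$ acts linearly. For a reflection $\tau\in H$, the element $\ell_\tau$ is a unit multiple of the root of $\tau$. All other $\ell_\tau$ are units. The completed local ring of $T/W$ at a point is the ring of invariants of the stabilizer. Hence the elements $\chi'_\mu$, $\chi\in\cP^W$, are dense in $\widehat\cP^{H_\mu}$. Let $\cB$ be the image of
\[A\ot_{A^H}A^{H_\mu}\longrightarrow A^{H\mu},\qquad a\ot b\longmapsto\bigl(a\,h(b)\bigr)_{h\mu},\]
where the target is the ring of $A$-valued functions on the orbit $H\mu$. By (\ref{e-action}) and density, every element of $\cB$, restricted to $O$ and extended by zero, lies in $\widehat\cR$. It remains to find an element of $\cB$ which vanishes at all $\mu'\prec\mu$, and whose value at $\mu$ is the product of the roots of those reflections $\tau\in H$ with $\tau\mu\prec\mu$.

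This is the usual dimension count for Schubert classes. For $\mu'\in H\mu$ let $l(\mu')$ be the number of reflections $\tau\in H$ with $\tau\mu'\prec\mu'$. It is the number of mirrors of $H$ which strictly separate $\mu'$ from $\epsilon$, that is, the length of the corresponding minimal coset representative. By Chevalley's theorem $A\ot_{A^H}A^{H_\mu}$ is free over $A$, and by Galois theory it embeds into $A^{H\mu}$. By the product formula for Poincar\'e polynomials \cite[Chapter 3]{Hu}, the Hilbert series of $\cB$ is
\[(1-z)^{-r}\sum_{\mu'\in H\mu}z^{l(\mu')}.\]
For $f\in\cB$, the root of $\tau$ divides $f_{\tau\mu'}-f_{\mu'}$. Filter $\cB$ by vanishing on the initial segments of $H\mu$. The subquotient at $\mu'$ embeds into the ideal generated by the corresponding product of $l(\mu')$ roots. Comparison of Hilbert series shows that all these embeddings are surjective. This proves $(*)$.
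\end{proof}

\section{The centre}\label{s-centre}

\begin{thm}\label{t-centre}
{\rm(i)} The symbol map is an isomorphism of $\cZ(V)$ onto $\cG^W$. In particular, $\cZ(V)$ depends only on $\Lambda$, and it is a free $Z$-module of rank $|\Lambda|$.\\
{\rm(ii)} The algebra $\cZ(V)$ is generated by $C_1,\dots,C_r$, $C'_1,\dots,C'_r$ and $M$. A polynomial $p$ in $2r+1$ variables is a relation between them if and only if
\[p\bigl(\chi_1(t),\dots,\chi_r(t),\ \chi_1(tq^{2\mu}),\dots,\chi_r(tq^{2\mu}),\ q^{(\mu,\mu)}e^\mu(t)\bigr)=0\]
for all $t\in T$ and all dominant $\mu\in\Lambda$.\\
{\rm(iii)} Suppose that $\Lambda\ne\{0\}$. The operators $C_i$ and $C_i'$ alone generate $\cZ(V)$ if and only if $G$ is of type $A$.
\end{thm}

\begin{proof}
By Corollary \ref{c-central}, the symbol of a central element is a family $f\in\cP^\Lambda$. Apply Proposition \ref{p-necessary} with $a=b$ the longest string on a given line $\mu+\Z\alpha_i$. This string contains all weights of $V$ on the line. We obtain $s_i(f_\mu)=f_{s_i\mu}$, and the congruences for the root $\alpha_i$. So $f$ is $W$-invariant, and then the congruences hold for all roots. Thus $\sigma(\cZ(V))\subset\cG^W$.

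The generators in Proposition \ref{p-generate} are $W$-invariant. Averaging over $W$ gives $\cG^W=\cP^W[\chi'_1,\dots,\chi'_r,m]$. By Lemma \ref{l-symbol}(iii) this ring consists of symbols of polynomials in the central elements $C_i$, $C_i'$, $M$. This proves the isomorphism, part (ii), and the ``if'' part of (iii).

The ring $\cP$ is free over $\cP^W$ \cite{St2}, and $\cG^W$ is a direct summand of $\cG$. So $\cG^W$ is projective over the polynomial ring $\cP^W$, and hence free. Its rank is that of $(\cP^\Lambda)^W=\prod_{\mu\in\Lambda\cap P_+}\cP^{W_\mu}$, which is $|\Lambda|$.

Now suppose that $G$ is not of type $A$. Then some coefficient $n_j$ of the highest root $\vartheta$ is at least $2$. Choose $x\in T$ such that $e^{\alpha_i}(x)=1$ for $i\ne j$ and $e^{\alpha_j}(x)$ is a primitive $n_j$-th root of unity. The element $w=s_\vartheta\prod_{i\ne j}s_i$ fixes $x$. It is a product of reflections in $r$ linearly independent roots, so $w-1$ is invertible on $P_\Q$. Since $\Lambda\neq\{0\}$, there are weights $\mu$ and $\mu'=\mu+\alpha_j$ in $\Lambda$. Define $\nu\in P_\Q$ by $(w-1)(\mu-\nu)=\alpha_j$, and put $t_0=xq^{-2\nu}$. Then $w(\mu-\nu)=\mu'-\nu$, and therefore
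\[w(t_0q^{2\mu})=t_0q^{2\mu'},\qquad m_{\mu'}(t_0)/m_\mu(t_0)=e^{\alpha_j}(x)\ne1 .\]
The characters $f\mapsto f_\mu(t_0)$ and $f\mapsto f_{\mu'}(t_0)$ of $\cZ(V)$ thus agree on all $C_i$ and $C_i'$, but not on $M$.
\end{proof}

\begin{rems}
1. The phenomenon in (iii) already occurs for the vector representation of $\mathrm{Sp}_q(4)$, whose weights are $\pm\epsilon_1,\pm\epsilon_2$. Take $t_0=(q^{-1},-q)$, $\mu=\epsilon_1$ and $\mu'=-\epsilon_2$. The points $t_0q^{2\mu}=(q,-q)$ and $t_0q^{2\mu'}=(q^{-1},-q^{-1})$ are conjugate under $W$, whereas $m_\mu(t_0)=1$ and $m_{\mu'}(t_0)=-1$. The obstruction comes from torsion points of $T$, which have no counterpart in the setting of \cite{MS,Ha2}.

2. For simply laced $G$, the ring $\cG$ is the fixed point model of the equivariant $K$-theory of an affine Schubert variety, with the loop rotation specialized, and $m$ corresponds to the determinant bundle. Generators of this $K$-theory are also studied by J.~L\"owit \cite{Lo}. In types $D$ and $E$, part (iii) appears not to agree with the surjectivity stated in the introduction of that paper. No result from $K$-theory is used here.
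\end{rems}

\section{The commutative cases}\label{s-comm}

Simple modules with weights in the same coset of $Q$ have a weight in common. So by Corollary \ref{c-central}, $\cD(V)$ is commutative exactly when $V$ is simple and has no multiple weights. By \cite[Theorem 4.6.3]{Ho}, these modules are the trivial one, for which $\cD(V)=Z$, and those in the next theorem.

For $G=\SL(N)$ and $V=L_{k\omega_1}$ we need certain polynomials $h_n$ in the $2r$ variables $C_i$, $C_i'$, where $r=N-1$. Put $C_0=C_N=C'_0=C'_N=1$. Define $h_n=0$ for $n<0$, $h_0=1$, and
\begin{equation}\label{e-rec}
\sum_{i=0}^N\bigl(q^{2(n-i)}C_i-q^{2ki/N}C_i'\bigr)h_{n-i}=0\qquad(n\ge1).
\end{equation}
This determines $h_n$, because its coefficient is $q^{2n}-1\neq0$.

\begin{thm}\label{t-comm}
For non-trivial $V$ the algebra $\cD(V)$ is commutative in exactly the following cases, and it has the following presentations.
\begin{itemize}
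\item[\rm(a)] If $V$ is minuscule, then $\cD(V)\cong\C[y_0,\dots,y_r]/(y_0y_1-1)$.
\item[\rm(b)] If $V$ is the vector representation in type $B_r$, $r\ge2$, or the $7$-dimensional representation in type $G_2$, then
\[\cD(V)\cong\C[y_0,\dots,y_r]\big/\bigl((y_0-1)(y_0y_1-1)\bigr).\]
\item[\rm(c)] If $V=L_{\omega_3}$ in type $C_3$, then
\[\cD(V)\cong\C[y_0,\dots,y_3]\big/\bigl((y_0y_1-1)(y_0y_2-1)\bigr).\]
\item[\rm(d)] If $V=L_{k\omega_1}$ in type $A_r$, then
\[\cD(V)\cong\C[C_1,\dots,C_r,C_1',\dots,C_r']/(h_{k+1},\dots,h_{k+r}).\]
The module $L_{k\omega_r}$ is obtained from this one by the diagram automorphism.
\end{itemize}
In {\rm(a)--(c)} we have $y_0=M$. In all cases $\cD(V)$ is generated by operators of first order for the fundamental calculus.
\end{thm}

\begin{proof}
By Theorem \ref{t-centre} we have $\cD(V)\cong\cG^W$. An element of $\cG^W$ is determined by its components $f_\mu\in\cP^{W_\mu}$ at the dominant weights. The congruence between $\mu$ and $s_\alpha\mu$ holds automatically, since $e^\alpha-1$ divides $f_\mu-s_\alpha(f_\mu)$. For a fundamental weight $\lambda=\omega_j$, the ring $\cP^{W_\lambda}$ is the polynomial ring over $\C[m_\lambda^{\pm1}]$ in the $W_\lambda$-orbit sums of the $e^{\omega_i}$, $i\ne j$ \cite{St2}. This proves (a), with $y_0=M$ and $y_1=M^{-1}$.

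In (b) and (c) there are two dominant weights $\lambda,\lambda'$. The pairs in $W\lambda\times W\lambda'$ which differ by a multiple of a root are all conjugate to $(\lambda,\lambda')$. With $\ell=\ell_{\lambda\lambda'}$ we therefore have
\[\cD(V)\cong\{(f,f')\in\cP^{W_\lambda}\times\cP^{W_{\lambda'}}\mid f\equiv f'\bmod\ell\}.\]
Below we write $x_i=e^{\epsilon_i}$ and $u_i=x_i+x_i^{-1}$, and $e_n$ denotes the $n$-th elementary symmetric function.

(b) Here $\lambda=\epsilon_1$, $\lambda'=0$ and $\ell=m_\lambda-1=q^2x_1-1$. We have $\cP^{W_\lambda}=A[m_\lambda^{\pm1}]$, where $A$ is a polynomial ring in $r-1$ variables. For $B_r$ we take as variables $e_1(u'),\dots,e_{r-2}(u')$, where $u'=(u_2,\dots,u_r)$, and $\xi=x_1^{1/2}\prod_{i\ge2}(x_i^{1/2}+x_i^{-1/2})$. The ring $\cP^W$ is freely generated by $e_1(u),\dots,e_{r-1}(u)$ and $\chi_r$. Modulo $\ell$,
\[e_n(u)\equiv e_n(u')+(q^2+q^{-2})e_{n-1}(u'),\qquad\chi_r\equiv(1+q^2)\xi .\]
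For $G_2$ we have $x_1x_2x_3=1$ and $A=\C[x_2+x_3]$, and
\[\chi_1=1+u_1+(1+x_1)(x_2+x_3)\equiv1+q^2+q^{-2}+(1+q^{-2})(x_2+x_3).\]
In both cases $r-1$ of the free generators of $\cP^W$ reduce to free generators of $A$. Hence $\cP^W\cong A[p]$, in such a way that reduction modulo $\ell$ becomes $p\mapsto0$. So $\cD(V)$ is the tensor product of $A$ with the ring of pairs $(f,f')\in\C[m^{\pm1}]\times\C[p]$ with $f(1)=f'(0)$. Put $y_0=(m,1)$ and $y_1=(m^{-1},1+p)$. This identifies the latter ring with the coordinate ring of the union of the hyperbola $y_0y_1=1$ and the line $y_0=1$, which meet transversally in one point.

(c) Here $\lambda=\epsilon_1+\epsilon_2+\epsilon_3$, $\lambda'=\epsilon_1$ and $\ell=q^2x_2x_3-1$. Further,
\[\cP^{W_\lambda}=\C[m_\lambda^{\pm1},e_1(x),e_2(x)],\qquad
\cP^{W_{\lambda'}}=\C[m_{\lambda'}^{\pm1},u_2+u_3,u_2u_3].\]
Put $y=x_2+x_3$. Modulo $\ell$ we have $m_\lambda\equiv m_{\lambda'}=qx_1$, $e_1(x)=x_1+y$ and $u_2+u_3\equiv(1+q^2)y$. The remaining generators reduce to elements of $A=\C[x_1^{\pm1},y]$. So both rings are polynomial rings in one variable over $A$, and $\cD(V)\cong\C[M^{\pm1},y,p,p']/(pp')$. Take $y_0=M$, $y_1=M^{-1}+p$, $y_2=M^{-1}+p'$ and $y_3=y$. Then $pp'=0$ becomes the stated relation, and that relation forces $y_0$ to be invertible.

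(d) The weights are $\mu=\sum\mu_j\epsilon_j$ with integers $\mu_j\ge0$ of sum $k$. At $\mu$ the symbols of $C_i$ and $q^{2ki/N}C'_i$ are the $i$-th elementary symmetric functions of the $x_j$ and of the $q^{2\mu_j}x_j$, respectively. For the symbol $h(z)$ of $\sum h_nz^n$, the recursion (\ref{e-rec}) says that
\[h(q^2z)\prod_j(1+x_jz)=h(z)\prod_j(1+q^{2\mu_j}x_jz).\]
Its solution is $h(z)=\prod_j\prod_{a=0}^{\mu_j-1}(1+q^{2a}x_jz)$, which has degree $k$. So the relations hold. By Theorem \ref{t-centre}(iii), the ring $\cR'$ defined by them maps onto $\cD(V)$.

Put $\deg C_i=0$ and $\deg C'_i=i$ for $1\le i\le r$. Then $\deg h_n\le n$. The parts $\bar h_n$ of degree $n$ involve only the $C'_i$, and their generating series satisfies
\[\bar h(q^2z)=\bar h(z)\Bigl(1+\sum_{i=1}^rq^{2ki/N}C_i'z^i\Bigr).\]
At a common zero of $\bar h_{k+1},\dots,\bar h_{k+r}$ all later $\bar h_n$ vanish too. So $\bar h$ is a nonzero polynomial there, and comparison of degrees gives $C'_1=\dots=C'_r=0$. Hence these $r$ polynomials form a regular sequence, and the quotient of $\C[C'_1,\dots,C'_r]$ by them has dimension $\binom{k+r}{r}=|\Lambda|$. Consequently $\cR'$ is generated by $|\Lambda|$ elements as a $Z$-module. Since $\cD(V)$ is free of rank $|\Lambda|$, the surjection is an isomorphism.

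Finally, in (a)--(c) the highest weight of $V$ is fundamental, so $M$ is of first order by (A4). In (d) the generator $M$ is not needed.
\end{proof}

\begin{rem}
Let $G=\SL(2)$ and $V=L_{\omega_1}$, and consider the $4D_+$-calculus. The half spinor module of \cite{He} is $\cA\ot V$. Its right coaction carries an additional group-like factor, which does not affect invariance. Let $\partial_0,\partial_1$ be the generators in \cite[Section 7]{He}, and put $\hat q=q-q^{-1}$. Comparing the eigenvalues computed there with (A4), we find
\[M=q\hat q\,(\partial_0+\partial_1),\qquad M^{-1}=\hat q\,(q^{-2}\partial_0-\partial_1).\]
The relation $y_0y_1=1$ of Theorem \ref{t-comm}(a) is thus Heckenberger's relation
\[\partial_1^2+q^{-1}\hat q\,\partial_0\partial_1-q^{-2}\partial_0^2=-q^{-1}/\hat q^2 .\]
The two off-diagonal blocks of his Dirac operator are polynomials of degree one in $M$ and in $M^{-1}$, respectively. The $4D_-$-calculus is covered by Proposition \ref{p-calculi}.
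\end{rem}

\appendix
\section{On the algebra $U_q(\g)$}

The algebra $U=U^-U^0U^+$ has the generators $F_i$, $K_\lambda$ ($\lambda\in P$) and $E_i$, with the usual relations \cite{Ja}. We put $K_i=K_{\alpha_i}$, and
\[\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .\]
The right adjoint action is $\adR(u)x=S(u_{(1)})xu_{(2)}$. The following facts hold whenever $q$ is not a root of unity. They can be found, up to conventions, in \cite{VY}. See also \cite{Ja,HS,BS}, and \cite{JL,Bau} for the freeness in (A3).

\begin{itemize}
\item[(A1)] Finite dimensional modules of type 1 are completely reducible and have the classical characters. An element of $U$ which annihilates $L_\nu$ for all sufficiently dominant $\nu$ in one coset of $Q$ is zero. Each $\zeta\in Z(G)$ defines a central group-like element of $\cA^\circ$, which acts on $L_\nu$ by $e^\nu(\zeta)$.

\item[(A2)] The $\adR$-locally finite part of $U$ is $\cF=\bigoplus_{\gamma\in P_+}\cF_\gamma$, where $\cF_\gamma=\adR(U)K_{2\gamma}$. The space $\cF_\gamma$ is a right coideal and has the character of $L_\gamma\ot L_\gamma^*$. The product $\cF_\gamma\cF_{\gamma'}$ is the sum of those $\cF_{\gamma''}$ for which $L_{\gamma''}$ occurs in $L_\gamma\ot L_{\gamma'}$.

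\item[(A3)] The centre $Z$ of $U$ is the polynomial ring in elements $C_i\in\cF_{\omega_i}$, where $C_i$ acts on $L_\nu$ by $\chi_i(q^{2(\nu+\rho)})$. There is an $\adR$-stable subspace $\mathbb H\subset\cF$ such that the multiplication $Z\ot\mathbb H\to\cF$ is bijective.

\item[(A4)] For $V=L_\lambda$, the square of the braiding with $V$ is given by an element $M\in U\ot\End V$ which commutes with $\delta(U)$. We choose between the braiding and its inverse, and normalize by a scalar, so that $M$ acts on every summand $L_{\nu+\mu}$ of $L_\nu\ot V$ by $q^{2(\nu+\rho,\mu)+(\mu,\mu)}$. The matrix entries of $M$ are the generalized $\ell$-functionals, and they span $\cF_\lambda$. By the triangular form of the universal $R$-matrix,
\[\cF_\lambda\subset\sum_\kappa U^-K_{2\kappa}+\sum_jUE_j,\]
where $\kappa$ runs through the weights of $L_\lambda$.
\end{itemize}

\end{document}
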